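\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\bD{\mathbb{D}}
\def\bE{\mathbb{E}}
\def\bR{\mathbb{R}}
\newcommand{\ud}{\ensuremath{\mathrm{d}}}

\begin{document}

\title{A short proof of the functional central limit theorem for the KPZ
  equation with narrow wedge initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  \noindent Balan, Chen and Wang recently proved that the normalized spatial
  integral of the narrow wedge solution of the Kardar-Parisi-Zhang (KPZ)
  equation converges to a Brownian motion in $C[\varepsilon,T]$. They took the
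  finite-dimensional limit from the work of Gu and Pu. We give a short proof of
  the whole theorem, including the finite-dimensional limit. Shear invariance
  of the noise reduces the problem to the height at the single point $x=0$,
  where the classical H\"older estimate for the stochastic heat equation is all
  that is needed. The argument applies on $C[0,T]$, a case which had been left
  open.
\end{abstract}

\noindent {\em MSC 2020:} Primary 60H15; Secondary 60F17, 60H07

\vspace{1mm}

\noindent {\em Keywords:} KPZ equation, narrow wedge, spatial average,
functional central limit theorem, shear invariance, Poincar\'e inequality

\section{Introduction}

The spatial integral of the narrow wedge KPZ height over a long interval behaves
like a Brownian motion in the time variable. This is known from two articles:
\cite{gu-pu} identifies the finite-dimensional limits, and \cite{BCW} proves
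tightness away from time zero. Here we obtain both facts from one short
argument, which also covers time zero.

The study of such limits began with Huang, Nualart and Viitasaari \cite{HNV20},
who treated the stochastic heat equation (SHE) started from a constant. For that
initial condition, Chen, Khoshnevisan, Nualart and Pu \cite{CKNP23} extended the
functional central limit theorem (FCLT) to nonlinear functions of the solution,
the logarithm among them. In both cases the normalization is $\sqrt{N}$, where
$N$ is the length of the interval.

We are concerned with a Dirac initial condition. Let $\xi$ be a space-time white
noise, let $p_t(x)=(2\pi t)^{-1/2}e^{-x^2/(2t)}$, and let $Z$ be the solution of
\begin{equation}\label{eq-Z}
  Z(t,x)=p_t(x)+\int_0^t\int_{\bR}p_{t-s}(x-y)Z(s,y)\,\xi(\ud s,\ud y),
  \qquad t>0,\ x\in\bR,
\end{equation}
in the sense of Walsh \cite{walsh86}. Then $h=\log Z$ is the Cole-Hopf solution,
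with narrow wedge initial data, of the KPZ equation \cite{KPZ}
\[
  \partial_t h=\tfrac12\partial_x^2h+\tfrac12(\partial_xh)^2+\xi .
\]
We study the process
\[
  S_N(t)=\int_0^N\big(h(t,x)-\bE[h(t,x)]\big)\,\ud x\quad (t>0),
  \qquad S_N(0)=0 .
\]

The field $Z(t,x)/p_t(x)$ is stationary in $x$ \cite{ACQ11}, and its spatial
integral satisfies an FCLT with the larger normalization $\sqrt{N\log N}$
\cite{CKNP22}. Gu and Pu \cite{gu-pu} showed that
${\rm Cov}(h(t,x),h(t,0))\sim t/x$ as $x\to\infty$, and that the
finite-dimensional distributions of $S_N/\sqrt{N\log N}$ tend to those of
$\sqrt2B$, where $B$ is a standard Brownian motion. Balan, Chen and Wang
\cite{BCW} upgraded this to convergence in $C[\varepsilon,T]$ for
$\varepsilon>0$, and left the case $\varepsilon=0$ open. The statement below
contains their Theorem 1.1 and settles that case.

\begin{theorem}\label{T:FCLT}
  For each $N\ge2$, the process $S_N$ has a modification which is continuous on
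  $[0,\infty)$ and locally $\gamma$-H\"older continuous on $(0,\infty)$ for
  every $\gamma\in(0,\frac14)$. For this modification and every $T>0$,
  \[
    \frac{1}{\sqrt{N\log N}}\,S_N(\cdot)\stackrel{d}{\longrightarrow}
    \sqrt2\,B(\cdot)\quad\mbox{in $C[0,T]$, as $N\to\infty$.}
  \]
  In particular, the convergence holds in $C[\varepsilon,T]$ whenever
  $0<\varepsilon<T$.
\end{theorem}

The difficulty pointed out in \cite{gu-pu,BCW} is that $h(t_2,x)-h(t_1,x)$ is
not stationary in $x$, even after centering. The proof in \cite{BCW} substitutes
$x=tu$ in the Clark-Ocone representation of $S_N(t)$. It then uses a
Chapman-Kolmogorov relation to trade time increments of the Malliavin derivative
for space increments, which are estimated at every point $x$.

We borrow the substitution $x=tu$ from \cite{BCW}, and combine it with the shear
of the noise along the lines $y=su$. Up to a constant, $h(t,tu)$ is the image of
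$h(t,0)$ under this shear, {\em for all $t$ at once}. Thus time increments along
rays are stationary in $u$, and only $h(t,0)$ has to be examined. The derivative
of $h(t,0)$ at $(s,y)$ contains the factor $Z(s,y)$, which already provides
integrability in $y$. The other factors can therefore be estimated uniformly in
$y$, by the usual H\"older bound for $Z$.

Used backward in time, the same bound shows that this derivative is close to
$p_s(y)$ for small $s$. Consequently, the whole logarithmic factor comes from
one Gaussian variable, which does not depend on $t$. Its shears, integrated over
$[0,Na]$ and normalized, converge to $\sqrt2\,W(a)$ for a Brownian motion $W$,
and the limit in Theorem \ref{T:FCLT} is the time inversion $\sqrt2\,tW(1/t)$.

Other ingredients also have precedents. The dominant role of the first chaos,
and of the noise near time zero, was found in \cite{gu-pu}. Symmetries of the
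Green function are used for covariance asymptotics in
\cite{gu-pu,chen-jimenez26}. Bounding spatial averages by the Poincar\'e
inequality is the method of \cite{CKNP21,CKNP22}. No earlier result on spatial
averages enters our proof.

\medskip

Section \ref{S:prelim} lists the standard facts that we quote, and Section
\ref{S:proof} proves Theorem \ref{T:FCLT}. Two routine computations are carried
out in Appendix \ref{S:appendix}.

\medskip

Throughout, $T>0$ and $p\ge2$ are arbitrary but fixed, and $\|\cdot\|_p$ is the
$L^p(\Omega)$ norm. The letter $C$ stands for finite constants that depend only
on $p$ and $T$. Statements about $D_{s,y}$ hold for almost every $(s,y)$.

\section{Preliminaries}\label{S:prelim}

\subsection{Malliavin calculus}

Let $\cH=L^2(\bR_+\times\bR)$, let $(\cF_t)$ be the filtration of $\xi$, and let
$D$ be the Malliavin derivative, with domain $\bD^{1,2}$; see \cite{nualart06}.

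\medskip

$\bullet$ {\bf Poincar\'e inequality.} For predictable $g$, the inequalities of
Burkholder-Davis-Gundy and Minkowski give
\begin{equation}\label{BDG}
  \Big\|\int_0^T\int_{\bR}g(s,y)\,\xi(\ud s,\ud y)\Big\|_p^2
  \le C\int_0^T\int_{\bR}\|g(s,y)\|_p^2\,\ud y\,\ud s .
\end{equation}
If $F\in\bD^{1,2}$ is $\cF_T$-measurable, the Clark-Ocone formula
\cite[Proposition 6.3]{CKNP21} states that $F-\bE F$ is the above integral with
$g(s,y)=\bE[D_{s,y}F|\cF_s]$. By Jensen's inequality,
\begin{equation}\label{poincare}
  \|F-\bE F\|_p^2\le C\int_0^T\int_{\bR}\|D_{s,y}F\|_p^2\,\ud y\,\ud s .
\end{equation}

$\bullet$ {\bf Shears.} For $u\in\bR$ and $\varphi\in\cH$, put
$\varphi^u(s,y)=\varphi(s,y-su)$. These maps form a strongly continuous group of
isometries of $\cH$, so $\xi^u(\varphi):=\xi(\varphi^u)$ is again a white noise.
If $F$ is a function of $\xi$, we write $F^u$ for the same function of $\xi^u$.
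It has the law of $F$. For $F\in\bD^{1,2}$, the map $u\mapsto F^u$ is continuous
with values in $\bD^{1,2}$, and
\begin{equation}\label{D-shear}
  D_{s,y}(F^u)=(D_{s,y-su}F)^u .
\end{equation}
Both claims are clear for smooth cylindrical $F$, and extend by density.

\subsection{Green function of SHE}

For $0\le s<t$, let $\cG(t,x;s,y)$ be the value at $(t,x)$ of the solution of
SHE started from $\delta_y$ at time $s$, so that $Z(t,x)=\cG(t,x;0,0)$. We use
the continuous, strictly positive version from \cite{AJRS}, and the following
three known properties.

\medskip

(i) {\em Moments} (\cite[Lemma 3.2]{AJRS}, in the form stated in
\cite[Section 2]{gu-pu}; see also \cite{chen-dalang15,hu-le22}). For
$0\le s<t\le T$ and $x,y\in\bR$,
\begin{equation}\label{moments}
  \|\cG(t,x;s,y)\|_p\le Cp_{t-s}(x-y),\qquad \|Z(t,x)^{-1}\|_p\le C/p_t(x).
\end{equation}

(ii) {\em Symmetries} (\cite[Proposition 2.3]{AJRS}). Translation of the noise,
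for fixed $(s,y)$, and time reversal, for fixed $t$, give respectively
\begin{align}
  \label{shift}
  \{\cG(t,0;s,y)\}_{t>s}&\stackrel{d}{=}\{Z(t-s,-y)\}_{t>s},\\
  \label{reversal}
  \{\cG(t,0;s,y)\}_{0\le s<t,\,y\in\bR}&\stackrel{d}{=}
  \{Z(t-s,y)\}_{0\le s<t,\,y\in\bR}.
\end{align}
For the shear, we have
\begin{equation}\label{shear}
  \frac{Z(t,tu)}{p_t(tu)}=\frac{Z(t,0)^u}{p_t(0)}\quad\mbox{a.s.}
\end{equation}
(The chaos kernels of $Z(t,x)/p_t(x)$ are the marginal densities of a Brownian
bridge from $(0,0)$ to $(t,x)$, and adding $su$ to the bridge moves its endpoint
by $tu$.)

\medskip

(iii) {\em Derivative} (\cite[Proposition 5.1]{CHN21} and
\cite[Section 2]{gu-pu}). We have $Z(t,x)\in\bD^{1,2}$ and
$D_{s,y}Z(t,x)=\cG(t,x;s,y)Z(s,y)1_{\{s<t\}}$.

\medskip

Since $p_{t-s}(x-y)p_s(y)=p_t(x)\,p_{s(t-s)/t}(y-sx/t)$ and
$\int p_r^2=(4\pi r)^{-1/2}$, we also have
\begin{equation}\label{bridge}
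  \int_0^t\int_{\bR}p_{t-s}(x-y)^2p_s(y)^2\,\ud y\,\ud s
  =\tfrac12\sqrt{\pi t}\;p_t(x)^2 .
\end{equation}

Write $H_t=h(t,0)$. Then $H_t\in\bD^{1,2}$, its derivative vanishes for $s>t$,
and for $s<t\le T$,
\begin{equation}\label{DH}
  D_{s,y}H_t=\frac{\cG(t,0;s,y)Z(s,y)}{Z(t,0)},\qquad
  \|D_{s,y}H_t\|_p\le C\,\frac{p_{t-s}(y)p_s(y)}{p_t(0)} .
\end{equation}
Indeed, the quotient satisfies this bound by \eqref{moments} and H\"older's
inequality, so it belongs to $L^2(\Omega;\cH)$ by \eqref{bridge}. The formula
follows by applying the chain rule to $\log(Z(t,0)+1/n)$ and letting
$n\to\infty$, with dominated convergence. The semigroup property now gives
\begin{equation}\label{mass}
  \int_{\bR}\|D_{s,y}H_t\|_p\,\ud y\le C .
\end{equation}

\section{Proof of Theorem \ref{T:FCLT}}\label{S:proof}

We compare $X_N=S_N/\sqrt{N\log N}$ with the centered Gaussian process
\[
  Y_N(t)=\frac{t}{\sqrt{N\log N}}\int_0^{N/t}\Lambda^u\,\ud u,
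  \quad\mbox{where}\quad
  \Lambda=\int_0^T\int_{\bR}p_s(y)\,\xi(\ud s,\ud y).
\]
The theorem rests on two estimates, valid for all $N\ge2$:
\begin{align}
  \label{main1}
  \|X_N(t)-Y_N(t)\|_p&\le C(\log N)^{-1/2}, && 0<t\le T,\\
  \label{main2}
  \|X_N(t_2)-X_N(t_1)\|_p&\le C(t_2-t_1)^{1/8}, && 0\le t_1<t_2\le T.
\end{align}
Let us first see why they suffice.

\medskip

{\em Convergence.} The field $u\mapsto\Lambda^u$ is stationary, and by Lemma
\ref{L:gauss} the variance $v(L)$ of $\int_0^L\Lambda^u\ud u$ is asymptotic to
$2L\log L$. Hence, for $0<t_1\le t_2\le T$,
\[
  \bE[Y_N(t_1)Y_N(t_2)]
  =t_1t_2\,\frac{v(N/t_1)+v(N/t_2)-v(N/t_1-N/t_2)}{2N\log N}
  \longrightarrow 2t_1 .
\]
So the finite-dimensional distributions of $Y_N$ converge to those of $\sqrt2B$.
By \eqref{main1}, the same holds for $X_N$. Since $X_N(0)=0$, estimate
\eqref{main2} with $p>8$ and Kolmogorov's criteria
\cite[Theorem 3.23 and Corollary 16.9]{kallenberg02} give continuous
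modifications whose laws are tight in $C[0,T]$. This proves the convergence.

\medskip

{\em H\"older continuity.} Fix $N$ and $\varepsilon>0$. Combining
$|\log a-\log b|\le|a-b|(a^{-1}+b^{-1})$ with \eqref{moments} and Lemma
\ref{L:holder}, we see that $\|h(t_2,x)-h(t_1,x)\|_p$ is
$O(|t_2-t_1|^{1/4})$, uniformly in $x\in[0,N]$ and
$t_1,t_2\in[\varepsilon,T]$. The same is then true of
$\|S_N(t_2)-S_N(t_1)\|_p$. As $p$, $\varepsilon$ and $T$ are arbitrary, and
continuous modifications are indistinguishable, Kolmogorov's criterion yields
every exponent $\gamma<\frac14$.

\medskip

We now prove \eqref{main1} and \eqref{main2}.

\subsection{Averaging over shears}

For an $\cF_T$-measurable $F\in\bD^{1,2}$ and $a<b$, define
\begin{gather*}
  A_{a,b}(F)=\int_a^b(F^u-\bE F)\,\ud u,\\
  m_F(s)=\int_{\bR}\|D_{s,y}F\|_p\,\ud y,\qquad
  [F]^2=\int_0^Tm_F(s)^2\,\frac{\ud s}{s}.
\end{gather*}
By \eqref{shear}, $h(t,tu)-\bE[h(t,tu)]=H_t^u-\bE H_t$. The substitution $x=tu$
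therefore gives
\begin{equation}\label{ray}
  S_N(t)=t\,A_{0,N/t}(H_t).
\end{equation}

\begin{lemma}\label{L:average}
  We have $\|A_{a,b}(F)\|_p^2\le C(b-a)[F]^2$.
\end{lemma}

\begin{proof}
  The integral defining $A_{a,b}(F)$ converges in $\bD^{1,2}$, so it commutes
  with $D$. By \eqref{D-shear} and Minkowski's inequality,
  \[
    \|D_{s,y}A_{a,b}(F)\|_p\le\phi_s(y):=\int_a^b\|D_{s,y-su}F\|_p\,\ud u .
  \]
  The function $\phi_s$ is bounded by $m_F(s)/s$, and its integral is
  $(b-a)m_F(s)$. Hence $\int\phi_s(y)^2\ud y\le(b-a)m_F(s)^2/s$. Now apply
  \eqref{poincare}.
\end{proof}

\subsection{Estimates at the point \texorpdfstring{$x=0$}{x=0}}

The next proposition is the heart of the proof. It involves neither $N$ nor $u$.

\begin{proposition}\label{P:key}
  For $0<t\le T$ and $0<t_1<t_2\le T$,
  \[
    [H_t-\Lambda]^2\le Ct^{-1/2}\qquad\mbox{and}\qquad
    [H_{t_2}-H_{t_1}]^2\le Ct_1^{-3/4}(t_2-t_1)^{1/4}.
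  \]
\end{proposition}

\begin{proof}
  The first bound follows by integration from
  \begin{equation}\label{back}
    m_{H_t-\Lambda}(s)\le C(s/t)^{1/4},\qquad 0<s<T .
  \end{equation}
  Since $D_{s,y}\Lambda=p_s(y)$, inequality \eqref{back} is a consequence of
  \eqref{mass} when $s\ge t/2$. For $s<t/2$, we use \eqref{DH} to write
  \[
    D_{s,y}(H_t-\Lambda)
    =\frac{Z(s,y)}{Z(t,0)}\big(\cG(t,0;s,y)-\cG(t,0;0,0)\big)
    +\big(Z(s,y)-p_s(y)\big).
  \]
  By \eqref{reversal}, the difference of Green functions has the law of
  $Z(t-s,y)-Z(t,0)$. Thus H\"older's inequality, \eqref{moments} and Lemma
  \ref{L:holder} give
  \[
    \|D_{s,y}(H_t-\Lambda)\|_p
    \le Cp_s(y)\Big(t^{1/2}\,t^{-3/4}\big(s^{1/4}+|y|^{1/2}\big)+s^{1/4}\Big).
  \]
  Integrating in $y$ proves \eqref{back}, because
  $\int|y|^{1/2}p_s(y)\,\ud y\le s^{1/4}$.

  For the second bound, let $F=H_{t_2}-H_{t_1}$ and $\tau=t_2-t_1$. Applying
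  \eqref{back} at $t_1$ and at $t_2$, we get
  \begin{equation}\label{m1}
    m_F(s)\le C(s/t_1)^{1/4},\qquad 0<s<T .
  \end{equation}
  For $s<t_1$, formula \eqref{DH} also gives
  \[
    D_{s,y}F=\frac{Z(s,y)}{Z(t_2,0)}\big(\cG(t_2,0;s,y)-\cG(t_1,0;s,y)\big)
    -\frac{Z(t_2,0)-Z(t_1,0)}{Z(t_2,0)}\,D_{s,y}H_{t_1}.
  \]
  By \eqref{shift} and Lemma \ref{L:holder}, each of the two time increments on
  the right has $L^{3p}$ norm at most $C\tau^{1/4}(t_1-s)^{-3/4}$, uniformly in
  $y$. By \eqref{moments} and \eqref{mass}, $\|Z(t_2,0)^{-1}\|_{3p}\le C$, and
  the $L^{3p}$ norms of $Z(s,y)$ and $D_{s,y}H_{t_1}$ have $\ud y$-integrals at
  most $C$. Hence
  \begin{equation}\label{m2}
    m_F(s)\le C\tau^{1/4}(t_1-s)^{-3/4},\qquad 0<s<t_1 .
  \end{equation}
  We bound $m_F^2$ by the product of \eqref{m1} and \eqref{m2} on $(0,t_1)$, and
  by the square of \eqref{m1} on $(t_1,t_2)$. It vanishes beyond $t_2$, so
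  \begin{align*}
    [F]^2&\le C\tau^{1/4}t_1^{-1/4}\int_0^{t_1}\frac{\ud s}{s^{3/4}(t_1-s)^{3/4}}
    +Ct_1^{-1/2}\int_{t_1}^{t_2}\frac{\ud s}{s^{1/2}}\\
    &\le C\tau^{1/4}t_1^{-3/4}+C\tau^{1/2}t_1^{-1/2}
    \le C\tau^{1/4}t_1^{-3/4}. \qedhere
  \end{align*}
\end{proof}

\subsection{Increment analysis}

\begin{proof}[Proof of \eqref{main1}]
  By \eqref{ray}, Lemma \ref{L:average} and Proposition \ref{P:key},
  \[
    N\log N\,\|X_N(t)-Y_N(t)\|_p^2=t^2\|A_{0,N/t}(H_t-\Lambda)\|_p^2
    \le CNt^{1/2}\le CN. \qedhere
  \]
\end{proof}

\begin{proof}[Proof of \eqref{main2}]
  Let $0<t\le T$ and $b-a\le N/t$. The variable $A_{a,b}(\Lambda)$ is centered
  Gaussian with variance $v(b-a)$. Writing $H_t=\Lambda+(H_t-\Lambda)$ and using
  Lemma \ref{L:gauss}, Lemma \ref{L:average} and Proposition \ref{P:key}, we find
  \begin{equation}\label{one-time}
    \|A_{a,b}(H_t)\|_p^2\le C(b-a)\big(\log(1+N/t)+t^{-1/2}\big)
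    \le C(b-a)\,t^{-1/2}\log N .
  \end{equation}
  The last step uses $\log(1+N/t)\le\log N+t^{-1/2}$.

  Put $\tau=t_2-t_1$. By \eqref{ray}, $S_N(t_2)-S_N(t_1)$ equals
  \[
    \tau A_{0,N/t_2}(H_{t_2})+t_1A_{0,N/t_2}(H_{t_2}-H_{t_1})
    -t_1A_{N/t_2,N/t_1}(H_{t_1}),
  \]
  where the last two terms are absent if $t_1=0$. We apply \eqref{one-time} to
  the first and third terms, and Lemma \ref{L:average} with Proposition
  \ref{P:key} to the second. This gives
  \[
    \|S_N(t_2)-S_N(t_1)\|_p^2\le CN\log N\left(\frac{\tau^2}{t_2^{3/2}}
    +\frac{t_1^{5/4}\tau^{1/4}}{t_2}+\frac{t_1^{1/2}\tau}{t_2}\right).
  \]
  Since $t_1\le t_2\le T$ and $\tau\le t_2$, each fraction is at most
  $T^{1/4}\tau^{1/4}$. This proves \eqref{main2}, and with it Theorem
  \ref{T:FCLT}.
\end{proof}

\begin{remark}
  {\rm Any positive exponent in \eqref{main2} would do, and we have not
  optimized it. On $[\varepsilon,T]$, the proof in \cite{BCW} gives this
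  intermediate bound with every exponent below $\frac14$, and a constant that
  depends on $\varepsilon$.}
\end{remark}

\appendix

\section{Auxiliary results}\label{S:appendix}

\subsection{Increments of \texorpdfstring{$Z$}{Z}}

Estimates of the following kind are classical \cite{walsh86,chen-dalang14}. We
give the proof because we need the dependence on $t$.

\begin{lemma}\label{L:holder}
  For $0<t\le t'\le T$ and $x,x'\in\bR$,
  \begin{align*}
    \|Z(t,x)-p_t(x)\|_p&\le Ct^{1/4}p_t(x),\\
    \|Z(t',x')-Z(t,x)\|_p&\le Ct^{-3/4}\big((t'-t)^{1/4}+|x'-x|^{1/2}\big).
  \end{align*}
\end{lemma}

\begin{proof}
  The first bound follows from \eqref{eq-Z}, \eqref{BDG}, \eqref{moments} and
  \eqref{bridge}. For the second, put $\tau=t'-t$, $z=x'-x$,
  $\rho=\tau^{1/4}+|z|^{1/2}$ and
  $k(s,y)=p_{t'-s}(x'-y)-p_{t-s}(x-y)$, with $p_r=0$ for $r\le0$. By
  \eqref{eq-Z}, \eqref{BDG} and \eqref{moments},
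  \[
    \|Z(t',x')-Z(t,x)\|_p^2\le 2k(0,0)^2
    +C\int_0^T\int_{\bR}k(s,y)^2p_s(y)^2\,\ud y\,\ud s .
  \]
  For $0\le s\le t/2$, the bounds $p_r\le r^{-1/2}$,
  $|\partial_rp_r|\le Cr^{-3/2}$ and $|\partial_xp_r|\le Cr^{-1}$ give
  \[
    |k(s,y)|\le Ct^{-1/2}\min\Big(1,\frac{\tau}{t}+\frac{|z|}{\sqrt t}\Big)
    \le Ct^{-3/4}\rho .
  \]
  As $p_s(y)^2$ is integrable on $(0,T)\times\bR$, the term $k(0,0)^2$ and the
  range $s\le t/2$ contribute at most $Ct^{-3/2}\rho^2$. For $s>t/2$ we have
  $p_s(y)^2\le1/t$, while Plancherel's theorem gives
  \[
    \int_{\bR^2}k(s,y)^2\,\ud y\,\ud s
    =\frac1\pi\int_{\bR}\frac{1-e^{-\tau\lambda^2/2}\cos(\lambda z)}{\lambda^2}
    \,\ud\lambda=\bE|z+B_\tau|\le\rho^2 .
  \]
  So this range contributes at most $Ct^{-1}\rho^2\le Ct^{-3/2}\rho^2$.
\end{proof}

\subsection{Variance of the Gaussian term}

\begin{lemma}\label{L:gauss}
  The function $v(L)={\rm Var}\big(\int_0^L\Lambda^u\ud u\big)$ satisfies
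  $v(L)\le CL\log(1+L)$ for all $L\ge0$, and $v(L)\sim2L\log L$ as $L\to\infty$.
\end{lemma}

\begin{proof}
  For $u>0$, the semigroup property and the substitution $r=u\sqrt s/2$ give
  \[
    c(u):=\bE[\Lambda^u\Lambda]=\int_0^Tp_{2s}(su)\,\ud s
    =\frac{2}{u\sqrt\pi}\int_0^{u\sqrt T/2}e^{-r^2}\ud r .
  \]
  Thus $0\le c(u)\le C/(1+u)$, and $c(u)\sim1/u$ as $u\to\infty$. Both claims
  follow from $v(L)=2\int_0^L(L-u)c(u)\,\ud u$.
\end{proof}

\end{document}
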